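\documentclass[a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
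\newtheorem{example}[lemma]{Example}

\title[Admissible noises for semilinear hyperbolic SPDEs]{The admissible noises for\\ semilinear weakly hyperbolic stochastic equations\\ with polynomially bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which spatially homogeneous Gaussian noises give function-valued solutions to semilinear weakly hyperbolic equations of order $m$ with polynomially bounded coefficients, under Levi conditions. For involutive characteristic roots, of constant or variable multiplicity, we find a necessary and sufficient condition on the spectral measure. The solutions are global in time and have continuous paths. For constant multiplicities the condition is of Dalang type with exponent $m-l$, where $l$ is the largest multiplicity. The same exponent suffices for short times, however the roots cross. For long times we give a sufficient condition in terms of broken bicharacteristics, and we show that without involution the roots no longer determine the admissible noises.
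\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the Cauchy problem
\begin{equation}\label{eq:cp}
Lu=\gamma(t,u)+\sigma(t,u)\dot\Xi\quad\text{on }(0,T]\times\R^d,\qquad D_t^ku(0)=u_k,\quad 0\le k\le m-1.
\end{equation}
Here $L$ is a linear hyperbolic operator of order $m\ge1$, the maps $\gamma,\sigma$ are Lipschitz in $u$, and $\dot\Xi$ is a Gaussian noise, white in time and homogeneous in space, with spectral measure $\mu$. We read \eqref{eq:cp} in the mild form
\begin{equation}\label{eq:mild}
u(t)=v_0(t)+i\int_0^tE(t,s)\gamma(s,u(s))\,ds+i\int_0^tE(t,s)\big(\sigma(s,u(s))\,d\Xi(s)\big),
\end{equation}
where:
\begin{itemize}
\item[-] $v_0$ solves $Lv_0=0$ with Cauchy data $u_0,\dots,u_{m-1}$;
\item[-] $E(\cdot,s)g$ solves $Lu=0$ with Cauchy data $(0,\dots,0,g)$ at time $s$.
\end{itemize}
We want to know for which $\mu$ there is a solution with values in a given weighted Sobolev space.

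For the wave equation the relevant condition is Dalang's, $\int\jb\xi^{-2}\mu(d\xi)<\infty$, see \cite{Dalang,DM,Peszat,PZ}. Linear equations of higher order with variable coefficients were studied in \cite{AS,ACSlin}. The closest work to ours, and our starting point, is that of Ascanelli, Coriasco and S\"u\ss{} \cite{ACS}. Their main theorem concerns roots of constant multiplicities, at most $l$, under a Levi condition. It gives a solution of \eqref{eq:cp} on a short time interval, square integrable in time, provided that
\begin{equation}\label{eq:ACS}
\sup_{\eta\in\R^d}\int\jb{\xi+\eta}^{-2(m-l)}\mu(d\xi)<\infty .
\end{equation}
For involutive roots of variable multiplicity they state a similar result for finite $\mu$. In that case Abdeljawad, Ascanelli and Coriasco \cite{AAC} constructed the fundamental solution for short times and obtained random-field solutions of linear equations. Bernardi and Lanconelli \cite{BL} gave a sufficient condition for one linear equation with double characteristics and non-smooth roots, which lies outside our setting. We know of no earlier characterization of the admissible noises for the operators of \cite{AAC,ACS}.

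\subsection{The equations we study}\label{subs:eq}
Let $S^{a,b}$ be the class of $SG$ symbols, defined by the estimates
\[
|\partial_x^\alpha\partial_\xi^\beta c(x,\xi)|\le C_{\alpha\beta}\jb x^{a-|\alpha|}\jb\xi^{b-|\beta|}.
\]
Put $\omega=\jb x\jb\xi$ and $\Psi^a=\{\Op(c):c\in C^\infty([0,T],S^{a,a})\}$. The characteristic roots are real symbols $\tau_1,\dots,\tau_m\in C^\infty([0,T],S^{1,1})$, and we set
\[
\Theta_j=\Op(\tau_j),\qquad P_j=D_t-\Theta_j,\qquad A_{jk}=\Theta_j-\Theta_k=P_k-P_j .
\]
For $I\subset[m]=\{1,\dots,m\}$, let $P_I$ be the product of the $P_j$, $j\in I$, with indices decreasing from left to right, and let $P_\emptyset=1$. We always assume the \emph{Levi condition}
\begin{equation}\label{eq:Levi}
L=P_{[m]}+\sum_{I\subsetneq[m]}B_IP_I,\qquad B_I\in\Psi^0 .
\end{equation}
The \emph{maximal multiplicity} is the least $l\in[m]$ such that, for some $c>0$,
\begin{equation}\label{eq:mult}
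\max_{j,k\in J}|\tau_j-\tau_k|\ge c\,\omega\qquad\text{whenever }J\subset[m],\ |J|>l,\ \omega\ge1/c .
\end{equation}
We distinguish three classes.
\begin{itemize}
\item[(1)] \emph{Constant multiplicities}: any two roots are either identical or satisfy $|\tau_j-\tau_k|\ge c\,\omega$.
\item[(2)] \emph{Involutive roots}: for all $j,k$,
\begin{equation}\label{eq:inv}
[P_j,P_k]\in\Psi^0A_{jk}+\Psi^0 .
\end{equation}
\item[(3)] \emph{Arbitrary crossings}: nothing more is asked of the roots, and $L$ satisfies the \emph{ordered Levi condition} $L=W_{m+1}$, where
\begin{equation}\label{eq:ord}
W_1=1,\qquad W_{j+1}=P_jW_j-\sum_{k\le j}B_{jk}W_k,\qquad B_{jk}\in\Psi^0 .
\end{equation}
\end{itemize}
Class (1) is contained in class (2), because $\Psi^1=\Psi^0A_{jk}+\Psi^0$ when $A_{jk}$ is elliptic. Condition \eqref{eq:ord} implies \eqref{eq:Levi}, because $[P_j,\Psi^0]\subset\Psi^0$.

\begin{example}
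The operators of Levi type in \cite{ACS} have the form $L_n\cdots L_1+\sum_{k<m}\Op(r_k)D_t^k$. The $r_k$ have order $-\infty$, and each $L_p$ is a monic polynomial of degree $l_p$ in one factor $P_{(p)}$, with coefficients in $\Psi^0$. These operators satisfy \eqref{eq:ord}, with the $P_{(p)}^qL_{p-1}\cdots L_1$, $0\le q<l_p$, as $W_1,\dots,W_m$. The terms $\Op(r_k)D_t^k$ go into the $B_{mk}$, since $W_k$ is monic of degree $k-1$ in $D_t$. So the operators in the main theorem of \cite{ACS} belong to all three classes, and those in its statement on involutive roots belong to (2) and (3).
\end{example}

\begin{example}\label{ex:mor}
The two factors of
\[
L=(D_t+tD_{x_1}+D_{x_2})(D_t-(t-2x_2)D_{x_1}),\qquad x\in\R^2,
\]
commute, and the roots cross. This is the model of involutive roots given in \cite{ACS}, after \cite{Morimoto}. Adding the roots $\tau_j=jK\omega$, $3\le j\le m$, with $K$ large, gives operators of any order in class (2), with variable multiplicities and $l=2$.
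\end{example}

\subsection{The results we prove}
We describe them here in the simplest case, when $u$ takes values in a weighted $L^2$ space $X$. Section \ref{sec:spde} covers all orders of regularity.
\begin{itemize}
\item[\bf(R1)] For constant multiplicities, the condition
\begin{equation}\label{eq:Dal0}
\int\jb\xi^{-2(m-l)}\mu(d\xi)<\infty
\end{equation}
is \emph{necessary and sufficient}. If it holds, the solution exists on all of $[0,T]$, has continuous paths, and has moments of every order. If it fails, every solution has $\sigma(t,u(t))=0$ almost everywhere. Condition \eqref{eq:Dal0} remains sufficient for all involutive roots (Theorem \ref{thm:explicit}).
\item[\bf(R2)] For involutive roots, and $\sigma$ with values in a space $Y$, the \emph{necessary and sufficient} condition is the local integrability in $s$ of
\[
\sup_{\|f\|_Y\le1}\ \sum_{j=1}^m\int\Big\|\prod_{k\ne j}\big(A_{jk}(s)+i\lambda\big)^{-1}(fe^{ix\cdot\xi})\Big\|_X^2\,\mu(d\xi),
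\]
where $\lambda$ is a large constant. It involves only the roots, frozen at time $s$. This is our main result, Theorem \ref{thm:main}.
\item[\bf(R3)] For arbitrary crossings, \eqref{eq:Dal0} is sufficient on a short time interval. On any interval it is sufficient once $l$ is replaced by the largest number of roots that a broken bicharacteristic can visit (Theorem \ref{thm:cross}).
\end{itemize}
It is natural to hope for a version of (R2) without \eqref{eq:inv}. There is none. In Proposition \ref{prop:counter}, two operators with the same roots, all at most double, admit different noises, and one of them admits only finite $\mu$.

\begin{example}
For the second order operator of Example \ref{ex:mor} and $X=Y=L^2$, the correlation $|x|^{-\alpha}$ is admissible exactly when $\alpha<1$, and $|x_1|^{-\alpha}$ exactly when $\alpha\le1/2$; see Example \ref{ex:riesz}. None of these noises has finite spectral measure.
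\end{example}

For solutions with $\zeta>0$ derivatives, the exponent $m-l$ in \eqref{eq:Dal0} becomes $m-l-\zeta$. This corrects the statement in \cite{ACS}, see Remark \ref{rem:corr}.

\subsection{Tools we use}
Working with all the products $P_Iu$ at once is the classical approach to involutive roots, see \cite{Morimoto,Zeman}. For constant multiplicities, the gain of $m-l$ orders is known from \cite{CR}. Our main new tool is a two-sided estimate for $E(t,s)$, Theorem \ref{thm:two}. To prove it we add distinct imaginary constants to the roots, which makes their differences invertible, and then carry out a Lagrange interpolation with operator coefficients.

For arbitrary crossings we use the series of iterated integrals and the broken bicharacteristics of \cite{KTT}, together with the proof of Egorov's theorem. Hilbert--Schmidt norms are computed by Parseval's identity, as in \cite{ACS,Peszat}, and the fixed point argument is the standard one of \cite{DPZ}.

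\subsection{Organization of the paper}
Section \ref{sec:stoch} sets up the noise and the stochastic integral. Section \ref{sec:micro} is deterministic and contains the estimates for $E(t,s)$. In Section \ref{sec:spde} we prove the results on \eqref{eq:cp} and work out the examples.

\subsection{Notation}
We write $\jb x=(1+|x|^2)^{1/2}$, $D=-i\partial$, $e_\xi(x)=e^{ix\cdot\xi}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The Schwartz space on $\R^d$ is $\cS$, and $(\cdot,\cdot)$ is the sesquilinear $L^2$ pairing. The letters $X,Y,Z$ always denote Sobolev--Kato spaces $H^{z,\zeta}$, normed by $\|\jb D^\zeta\jb x^zg\|_{L^2}$. The norm of a distribution outside the space is $+\infty$. For $X=H^{z,\zeta}$ we put
\[
X_a=H^{z+a,\zeta+a},\qquad X'=H^{-z,-\zeta},\qquad X'_a=(X')_a .
\]
For any family of operators $Z_k$, the product $Z_I$ is ordered like $P_I$. Finally, $\hat\jmath=[m]\setminus\{j\}$.

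\section{Stochastic integration}\label{sec:stoch}

\subsection{The noise}
Let $\mu\ne0$ be a nonnegative, symmetric, tempered measure on $\R^d$. The noise is the centred Gaussian family with covariance
\[
\E[\Xi_t(\phi)\Xi_s(\phi')]=(t\wedge s)\int\widehat\phi\,\overline{\widehat{\phi'}}\,d\mu,\qquad \phi,\phi'\in\cS\text{ real}.
\]
As in \cite{ACS}, the correlation $\Gamma=\widehat\mu$ is assumed to be a nonnegative measure. The theorems do not need this; it serves only to simplify the condition on $\mu$ in Remark \ref{rem:Dal}.

On each annulus $\{k\le|\xi|<k+1\}$, $k\in\N_0$, choose an orthonormal basis of the real Hilbert space of those $\varphi\in L^2(\mu)$ with $\varphi(-\xi)=\overline{\varphi(\xi)}$. Together these functions form an orthonormal basis $(\varphi_n)$ of the complex space $L^2(\mu)$. The functions $\psi_n=\int e_\xi\,\varphi_n(\xi)\,\mu(d\xi)$ are real and have bounded derivatives of all orders, so they are multipliers of every $H^{z,\zeta}$. We have $\Xi_t=\sum_n\beta_n(t)\psi_n$ with independent standard Brownian motions $\beta_n$, see \cite{DQ,PZ}. Predictability refers to their augmented filtration.

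\subsection{Stochastic convolutions in Hilbert spaces}
Suppose that $E(t,s)$ is weakly measurable and uniformly bounded on each Sobolev--Kato space, as it will be in all our cases. Let $f$ be a predictable $Y$-valued process with $\E\int_0^t\|f(s)\|_Y^2ds<\infty$. We say that $S(t)=\int_0^tE(t,s)(f(s)\,d\Xi(s))$ \emph{exists in $X$} if there is $S(t)\in L^2(\Omega;X)$ such that, for all $\phi\in\cS$,
\[
(S(t),\phi)=\sum_n\int_0^t\big(E(t,s)(f(s)\psi_n),\phi\big)\,d\beta_n(s)\qquad\text{in }L^2(\Omega).
\]

\begin{lemma}\label{lem:HS}
For $g\in Y$ and a bounded operator $K$ on $Y$,
\begin{equation}\label{eq:HS}
\sum_n\|K(g\psi_n)\|_X^2=\int\|K(ge_\xi)\|_X^2\,\mu(d\xi).
\end{equation}
The convolution $S(t)$ exists in $X$ if and only if the right-hand side of
\begin{equation}\label{eq:iso}
\E\|S(t)\|_X^2=\E\int_0^t\!\!\int\|E(t,s)(f(s)e_\xi)\|_X^2\,\mu(d\xi)\,ds
\end{equation}
is finite. In that case \eqref{eq:iso} holds, and $S(t)$ is the $X$-valued It\^o integral of \cite{DPZ}.
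\end{lemma}

\begin{proof}
Let $X=H^{z,\zeta}$, and let $\phi_p\in\cS$ be the images of the Hermite functions under $\jb x^z\jb D^\zeta$. Then $\|w\|_X^2=\sum_p|(w,\phi_p)|^2$ for all $w\in\cS'$. The function $F_p(\xi)=(K(ge_\xi),\phi_p)$ is continuous, and $(K(g\psi_n),\phi_p)=\int F_p\varphi_n\,d\mu$. Parseval's identity on each annulus, summed over the annuli and over $p$, gives \eqref{eq:HS}.

If $S(t)$ exists in $X$, the scalar It\^o isometry for $(S(t),\phi_p)$, summed over $p$, gives \eqref{eq:iso}. Conversely, if the right-hand side of \eqref{eq:iso} is finite, then by \eqref{eq:HS} the integrand is square integrable in the Hilbert--Schmidt norm, so the $X$-valued integral exists.
\end{proof}

\section{Microlocal analysis and estimates for the fundamental solution}\label{sec:micro}

We use two standard facts, for which see \cite{Cordes} and the summary in \cite[Section 3]{ACS}.
\begin{itemize}
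\item[(F1)] $\Op(S^{a,b})$ maps $H^{z,\zeta}$ to $H^{z-a,\zeta-b}$, with norm bounded by a seminorm of the symbol. The symbol of $\Op(c)\Op(c')$ is $\sum_{|\alpha|<M}\partial_\xi^\alpha c\,D_x^\alpha c'/\alpha!$ plus a remainder whose orders are $M$ less than those of $cc'$, and which depends continuously on $(c,c')$. The adjoint of $\Op(c)$ equals $\Op(\bar c)$ modulo one order less in both variables. In particular $[\Psi^a,\Psi^b]\subset\Psi^{a+b-1}$.
\item[(F2)] Let $K$ be a square matrix of operators that differs by entries in $\Psi^0$ from a diagonal matrix with entries in $\Psi^1$ and real symbols. Then there is a propagator $U(t,s)$, $t,s\in[0,T]$, bounded and strongly continuous on every $X$, with $U(s,s)=1$, $D_tU=K(t)U$ and $D_sU=-UK(s)$. The equation $(D_t-K)w=g$ with given $w(s)$ has the unique solution $w(t)=U(t,s)w(s)+i\int_s^tU(t,r)g(r)\,dr$.
\end{itemize}

\subsection{Involutive roots: energy estimates and interpolation}\label{subs:alg}
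In this subsection we assume \eqref{eq:Levi} and \eqref{eq:inv}. About the $\Theta_j$ we use only that $\Theta_j-\Op(\tau_j)\in\Psi^0$, so that the results will also apply to the adjoint of $L$.

Let $h\in(0,1]$ be a parameter, and let $\cB$ be the ring of polynomials in $h$ with coefficients in $\Psi^0$. Each element of $\cB$ is bounded on $X$, uniformly in $h$ and $t$.

\begin{lemma}\label{lem:order}
Let $c_k$ be real constants. Let either $Z_k=hP_k+ic_k$, $k\in[m]$, or, for a fixed $j$, $Z_k=hA_{jk}+ic_k$, $k\in\hat\jmath$. Any product, in any order, of one $B\in\cB$ and of the $Z_k$, $k\in I$, each taken once, belongs to
\[
BZ_I+h\sum_{J\subsetneq I}\cB Z_J .
\]
\end{lemma}

\begin{proof}
For both families,
\[
[Z_k,\cB]\subset h\cB,\qquad [Z_k,Z_n]\in h(\cB Z_k+\cB Z_n+\cB).
\]
This follows from (F1) and \eqref{eq:inv}. For the second family one also uses $[A_{jk},A_{jn}]=[P_k,P_n]-[P_k,P_j]-[P_j,P_n]$ and $A_{kn}=A_{jn}-A_{jk}$.

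Now move $B$ to the left, and then sort the $Z_k$ by exchanging neighbours. Each error term is an element of $h\cB$ times a product of the same kind over a proper subset of $I$. Induction on $|I|$ concludes the proof.
\end{proof}

With $h=1$ and $c_k=0$ the lemma applies to the $P_k$ and the $A_{jk}$ themselves. Define the energy
\[
\cE_X(u,t)=\sum_{I\subsetneq[m]}\|P_Iu(t)\|_X .
\]

\begin{proposition}\label{prop:energy}
For Cauchy data in $\cS$ at any time $s$, the equation $Lu=0$ has a unique solution $u\in C^\infty([0,T],\cS)$. For all $t,s\in[0,T]$ it satisfies
\begin{equation}\label{eq:energy}
\cE_X(u,t)\le C\cE_X(u,s),\qquad \|u(t)\|_X\le C\sum_{k<m}\|D_t^ku(s)\|_{X_{l-1-k}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in C^\infty([0,T],\cS)$ be arbitrary, $I\subsetneq[m]$ and $j\notin I$. Lemma \ref{lem:order} and \eqref{eq:Levi} give $\|P_jP_Iu\|_X\le\|Lu\|_X+C\cE_X(u,\cdot)$. By (F2) and Gronwall's lemma,
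\begin{equation}\label{eq:energy2}
\cE_X(u,t)\le C\cE_X(u,s)+C\Big|\int_s^t\|Lu(r)\|_X\,dr\Big| .
\end{equation}
This proves uniqueness and the first estimate.

For existence, note that the Cauchy problem for $P_{[m]}$ is solved by $m$ applications of (F2). Let $P_{[m]}u^{(0)}=0$ with the given data, and let $P_{[m]}u^{(n+1)}=(P_{[m]}-L)u^{(n)}$ with zero data. By \eqref{eq:energy2} for $P_{[m]}$, we have $\cE_X(u^{(n)},t)\le C_X^{n+1}|t-s|^n/n!$ for every $X$. Since $D_t^k\in\sum_{q\le k}\Psi^{k-q}P_{[q]}$, the series $\sum_nu^{(n)}$ converges in $C^m([0,T],\cS)$ to a solution. The equation shows that it is smooth in $t$.

Finally, let $|I|<m-l$. More than $l$ indices lie outside $I$, so by \eqref{eq:mult} the symbol $\Delta=\sum_{j,k\notin I}(\tau_j-\tau_k)^2$ is elliptic in $S^{2,2}$. Quantizing $(\tau_j-\tau_k)/\Delta$, cut off to large $\omega$, we find $1\in\sum_{j,k\notin I}\Psi^{-1}(P_k-P_j)+\Psi^{-1}$. Hence, by Lemma \ref{lem:order},
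\[
\|P_Iu(t)\|_X\le C\sum_{|J|\le|I|+1}\|P_Ju(t)\|_{X_{-1}} .
\]
Iterating $m-l$ times gives $\|u(t)\|_X\le C\cE_{X_{l-m}}(u,t)$. The second estimate now follows from the first, because $P_I\in\sum_{k\le|I|}\Psi^{|I|-k}D_t^k$.
\end{proof}

By density, $v_0$ and $E(t,s)$ are defined for data in any Sobolev--Kato space. We have $v_0\in C([0,T],X)$ if $u_k\in X_{l-1-k}$, and
\begin{equation}\label{eq:gain}
\|E(t,s)g\|_X\le C\|g\|_{X_{l-m}},\qquad t,s\in[0,T].
\end{equation}
To go beyond \eqref{eq:gain} we introduce the norms
\[
|\phi|_{X,j,s}=\sum_{I\subset\hat\jmath}\|A_{j,I}(s)\phi\|_X,
\]
where $A_{j,I}$ is the ordered product of the $A_{jk}$, $k\in I$.

\begin{lemma}\label{lem:res}
Fix $X$, $j$ and real numbers $c_k$ with $|c_k|\ge1$. Put $G_k=hA_{jk}(s)+ic_k$, $k\in\hat\jmath$. For all small $h$ and all $s$ the following hold.
\begin{enumerate}
\item For $g\in X$ there is exactly one $w\in X$ with $G_kw=g$, and $\|w\|_X\le2\|g\|_X$.
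\item If $G$ is the product of all the $G_k$ in any order, then
\[
\sum_{I\subset\hat\jmath}\|G_IG^{-1}g\|_X\le C\|g\|_X,
\]
with $C$ independent of $h$ and $s$. In particular $|G^{-1}g|_{X,j,s}\le C_h\|g\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by $\jb D^\zeta\jb x^z$ and passage to the adjoint both change $A_{jk}$ by elements of $\Psi^0$. So $|\operatorname{Im}(A_{jk}w,w)_X|\le C\|w\|_X^2$ for $w\in X_1$. For small $h$ this gives $\|w\|_X\le2\|G_kw\|_X$ on $X_1$. The same inequality in $X_{-1}$ gives uniqueness in $X$. The same inequality for $G_k^*$ in $X'$ gives existence and the bound, by the Hahn--Banach theorem.

(2) Take $h$ so small that (1) holds in $X_m$ too. By density we may assume $g\in X_m$. Then $\phi=G^{-1}g\in X_m$, and $\Sigma=\sum_I\|G_I\phi\|_X$ is finite. For $k\in\hat\jmath\setminus I$, part (1) and Lemma \ref{lem:order} give
\[
\|G_I\phi\|_X\le2\|G_kG_I\phi\|_X\le2\|G_{I\cup\{k\}}\phi\|_X+Ch\Sigma .
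\]
Also $\|G_{\hat\jmath}\phi\|_X\le\|g\|_X+Ch\Sigma$. Descending induction on $|I|$ yields $\Sigma\le C\|g\|_X+Ch\Sigma$, and the last term is absorbed. The final assertion holds because $A_{j,I}$ is a linear combination of the $G_J$, $J\subset I$.
\end{proof}

\begin{lemma}\label{lem:first}
Fix $j$ and real numbers $c_k$. Put $Q_k=hP_k+ic_k$ and $G_{jk}=Q_k-Q_j$. Let $G_{j,I}$ be the ordered product of the $G_{jk}$, $k\in I$, which is zero if $j\in I$. For each $I\subset[m]$ there is $F_{j,I}\in\cG_I:=\sum_{J\subset I\setminus\{j\}}\cB G_{j,J}$ such that
\begin{equation}\label{eq:first}
Q_jv=0\quad\Longrightarrow\quad Q_Iv=(G_{j,I}+hF_{j,I})v .
\end{equation}
Moreover, if $P_jv=0$ and $v(s)\in\cS$, then
\begin{equation}\label{eq:first2}
\sum_{I\subset[m]}\|P_Iv(t)\|_X\le C|v(s)|_{X,j,s},\qquad t,s\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, $[Q_j,G_{jk}]=h^2[P_j,P_k]\in h(\cB G_{jk}+\cB)$. Leibniz' rule and Lemma \ref{lem:order} then give $[Q_j,\cG_I]\subset h\cG_I$.

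We prove \eqref{eq:first} by induction, starting from $F_{j,\emptyset}=0$. Write $Q_I=Q_kQ_J$ with $k=\max I$. If $Q_jv=0$, then
\[
Q_Iv=(G_{jk}+Q_j)(G_{j,J}+hF_{j,J})v=G_{j,I}v+hG_{jk}F_{j,J}v+[Q_j,G_{j,J}+hF_{j,J}]v .
\]
The last two operators lie in $h\cG_I$, as required.

Now take $h=1$ and $c_k=0$. If $P_jv=0$, then $P_jA_{j,I}v=[P_j,A_{j,I}]v$ has norm at most $C|v(t)|_{X,j,t}$. By (F2) and Gronwall's lemma, $|v(t)|_{X,j,t}\le C|v(s)|_{X,j,s}$. Together with \eqref{eq:first} this proves \eqref{eq:first2}.
\end{proof}

The next lemma is the key step. It plays the role of Lagrange's formula $1=\sum_j\prod_{k\ne j}(\tau-\tau_k)/(\tau_j-\tau_k)$, and it stays valid where the roots meet.

\begin{lemma}\label{lem:lagr}
For $v\in C^\infty([0,T],\cS)$ and $s\in[0,T]$ there are $\phi_1,\dots,\phi_m\in X$ with
\[
v(s)=\sum_j\phi_j,\qquad \sum_j|\phi_j|_{X,j,s}\le C\cE_X(v,s),
\]
where $C$ does not depend on $v$ or $s$.
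\end{lemma}

\begin{proof}
We use Lemma \ref{lem:first} with $c_k=k$. Then $G_{jk}=hA_{jk}+i(k-j)$, and Lemma \ref{lem:res} applies to these operators.

Given $y=(y_1,\dots,y_m)\in X^m$, put $\phi_j=G_{j,\hat\jmath}(s)^{-1}y_j$. Let $v_j\in\bigcap_nC^n([0,T],X_{-n})$ solve $Q_jv_j=0$, $v_j(s)=\phi_j$. Since $G_{j,\hat k}=0$ for $j\ne k$, formula \eqref{eq:first} gives
\[
\Big(Q_{\hat k}\sum_jv_j\Big)(s)=y_k+h\sum_jF_{j,\hat k}(s)\,G_{j,\hat\jmath}(s)^{-1}y_j,\qquad k\in[m].
\]
By Lemma \ref{lem:res}(2), the right-hand side defines an operator $1+O(h)$ on $X^m$. For small $h$ we can therefore choose $y$ so that $w=v-\sum_jv_j$ satisfies $Q_{\hat k}w(s)=0$ for all $k$, with
\[
\sum_j\|y_j\|_X\le2\sum_k\|Q_{\hat k}v(s)\|_X\le C\cE_X(v,s).
\]

It remains to show that $w(s)=0$. The sum $\Sigma=\sum_{I\subsetneq[m]}\|Q_Iw(s)\|_X$ is finite, by \eqref{eq:first} and Lemma \ref{lem:res}(2). Its terms with $|I|=m-1$ vanish. If $|I|\le m-2$, choose $j\ne k$ outside $I$. Lemmas \ref{lem:res}(1) and \ref{lem:order} give, at time $s$,
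\[
\|Q_Iw\|_X\le2\|(Q_k-Q_j)Q_Iw\|_X\le2\|Q_{I\cup\{k\}}w\|_X+2\|Q_{I\cup\{j\}}w\|_X+Ch\Sigma .
\]
By descending induction $\Sigma\le Ch\Sigma$. So $\Sigma=0$ for small $h$, and in particular $w(s)=0$.

None of the conditions on $h$ depends on $v$ or $s$. We fix such an $h$, and Lemma \ref{lem:res}(2) gives the bound on the $\phi_j$.
\end{proof}

\subsection{Involutive roots: the two-sided estimate}
We keep the assumptions \eqref{eq:Levi} and \eqref{eq:inv}. The formal adjoints $P_j^*=D_t-\Theta_j^*$ satisfy \eqref{eq:inv}. By Lemma \ref{lem:order}, $L^*$ satisfies \eqref{eq:Levi} with respect to them. So Subsection \ref{subs:alg} applies to $L^*$, and we mark the corresponding products, energies and norms with $\sharp$.

Write $L=\sum_{k\le m}M_kD_t^k$, with $M_m=1$. For $u,v\in C^\infty([0,T],\cS)$ we have Green's formula
\begin{equation}\label{eq:green}
(Lu,v)-(u,L^*v)=D_t\,b(u,v),\qquad b(u,v)=\sum_{k=1}^m\sum_{p+q=k-1}\big(D_t^pu,D_t^q(M_k^*v)\big).
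\end{equation}
At a time when $u$ has Cauchy data $(0,\dots,0,g)$, we have $b(u,v)=(g,v)$. At a time when $v$ has Cauchy data $(0,\dots,0,\phi)$, we have $b(u,v)=(u,\phi)$.

Let $v_{t,\phi}$ be the solution of $L^*v=0$ with data $(0,\dots,0,\phi)$ at time $t$. By \eqref{eq:green} and \eqref{eq:energy},
\begin{equation}\label{eq:dual}
(E(t,s)g,\phi)=(g,v_{t,\phi}(s)),\qquad \cE^\sharp_{X'}(v_{t,\phi},s)\le C\|\phi\|_{X'} .
\end{equation}
In particular $E(t,s)$ is weakly continuous in each variable, hence weakly measurable.

For large $\lambda$, Lemma \ref{lem:res}(1) with $h=1/\lambda$ lets us define, on $X$ and on $X_m$,
\begin{equation}\label{eq:R}
R_j(s)=\prod_{k\ne j}\big(A_{jk}(s)+i\lambda\big)^{-1}.
\end{equation}
The order of the factors is arbitrary but fixed.

\begin{theorem}\label{thm:two}
Assume \eqref{eq:Levi} and \eqref{eq:inv}. Fix $X$, then a sufficiently large $\lambda$, and let $0<\delta<T$. For all $g\in\cS$,
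\begin{align}
\sup_{0\le t\le T}\|E(t,s)g\|_X^2&\le C\sum_j\|R_j(s)g\|_X^2,&&0\le s\le T,\label{eq:up}\\
\sum_j\|R_j(s)g\|_X^2&\le C_\delta\int_s^{s+\delta}\|E(t,s)g\|_X^2\,dt,&&0\le s\le T-\delta.\label{eq:low}
\end{align}
If $l$ of the roots are identical, then for all $g\in\cS'$ and $0\le s\le T-\delta$,
\begin{equation}\label{eq:low2}
\|g\|_{X_{l-m}}^2\le C_\delta\int_s^{s+\delta}\|E(t,s)g\|_X^2\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi_j$ be the product of the $A_{jk}(s)+i\lambda$ whose inverse is $R_j(s)$. For $g\in\cS$ we have $R_j(s)g\in X_m$, and so
\begin{equation}\label{eq:pair}
(g,\phi)=(R_j(s)g,\Pi_j^*\phi),\qquad\phi\in X'.
\end{equation}
By Lemma \ref{lem:order}, $\|\Pi_j^*\phi\|_{X'}\le C|\phi|^\sharp_{X',j,s}$.

Let $\phi\in\cS$, and split $v_{t,\phi}(s)=\sum_j\phi_j$ by Lemma \ref{lem:lagr}, applied to the $P_j^*$ in $X'$. Then \eqref{eq:dual} and \eqref{eq:pair} give
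\[
|(E(t,s)g,\phi)|\le C\sum_j\|R_j(s)g\|_X\,|\phi_j|^\sharp_{X',j,s}\le C\|\phi\|_{X'}\sum_j\|R_j(s)g\|_X .
\]
This proves \eqref{eq:up}.

For the lower bounds, fix $j$ and $\phi\in\cS$, and solve $P_j^*v=0$, $v(s)=\phi$. Let $\chi(t)=\chi_0(t-s)$, where $\chi_0$ is smooth, equals $1$ near $0$ and vanishes on $[\delta/2,\infty)$. Integrating \eqref{eq:green} gives
\[
(g,\phi)=i\int_s^{s+\delta}\big(E(t,s)g,L^*(\chi v)(t)\big)\,dt .
\]
This holds for $g\in\cS$, and by density in each Sobolev--Kato space for all $g\in\cS'$. By Lemma \ref{lem:order} and \eqref{eq:first2}, $\|L^*(\chi v)(t)\|_{X'}\le C_\delta|\phi|^\sharp_{X',j,s}$. Hence
\begin{equation}\label{eq:test}
|(g,\phi)|\le C_\delta\,\|E(\cdot,s)g\|_{L^2(s,s+\delta;X)}\,|\phi|^\sharp_{X',j,s}.
\end{equation}

For $g\in\cS$, inequality \eqref{eq:test} extends by density to $\phi\in X'_m$. Given $y\in\cS$, Lemma \ref{lem:res} with $h=1/\lambda$ and $c_k=-1$ provides $\phi\in X'_m$ with $\Pi_j^*\phi=y$ and $|\phi|^\sharp_{X',j,s}\le C\|y\|_{X'}$. By \eqref{eq:pair}, $(g,\phi)=(R_j(s)g,y)$, and \eqref{eq:low} follows.

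If $\tau_j$ is one of $l$ identical roots, at most $m-l$ of the $A_{jk}$ are nonzero. Then $|\phi|^\sharp_{X',j,s}\le C\|\phi\|_{X'_{m-l}}$, and \eqref{eq:test} gives \eqref{eq:low2}.
\end{proof}

The following estimate will give the continuity of the paths.

\begin{lemma}\label{lem:trace}
If $u\in C^\infty([0,T],\cS)$ and $Lu=0$, then $\sup_t\|u(t)\|_X\le C\|u\|_{L^2(0,T;X)}$.
\end{lemma}

\begin{proof}
Given $t$, take a smooth $\chi$ that equals $1$ near $t$ and vanishes near one endpoint of $[0,T]$. Two fixed functions suffice for all $t$. By Lemma \ref{lem:order}, $[L^*,\chi]\in\sum_{I\subsetneq[m]}\Psi^0P_I^\sharp$. So, by \eqref{eq:dual}, $L^*(\chi v_{t,\phi})=[L^*,\chi]v_{t,\phi}$ is bounded in $X'$ by $C\|\phi\|_{X'}$. Integrating \eqref{eq:green} between $t$ and that endpoint gives $|(u(t),\phi)|\le C\|u\|_{L^2(0,T;X)}\|\phi\|_{X'}$.
\end{proof}

\subsection{Arbitrary crossings}\label{subs:cross}
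We now drop \eqref{eq:inv} and assume \eqref{eq:ord}. In terms of $w_j=W_ju$, the equation $Lu=0$ is equivalent to the system
\[
D_tw=\big(\diag(\Theta_1,\dots,\Theta_m)+(B_{jk})\big)w,
\]
where we set $B_{j,j+1}=1$ and $B_{jk}=0$ for $k>j+1$. Let $\mathbf U(t,s)$ be its propagator, given by (F2). Then
\begin{equation}\label{eq:sys}
E(t,s)=\mathbf U_{1m}(t,s),\qquad v_0(t)=\sum_k\mathbf U_{1k}(t,0)w_k(0),\qquad w_k(0)\in\sum_{q<k}\Psi^{k-1-q}u_q .
\end{equation}

\begin{definition}
Let $\delta>0$. A \emph{$\delta$-broken bicharacteristic} in $[0,T_0]$ is a continuous curve $(x(t),\xi(t))$, defined on a subinterval of $[0,T_0]$ and made of finitely many arcs, possibly of length zero, with the following properties.
\begin{itemize}
\item[-] Each arc carries a label $j$ and solves $\dot x=-\nabla_\xi\tau_j$, $\dot\xi=\nabla_x\tau_j$.
\item[-] The label changes from $k$ to $j\ne k$ only at points of the set
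\[
\Sigma_{jk}^\delta=\{(t,x,\xi):\omega\ge1/\delta,\ |\tau_j-\tau_k|\le\delta\omega\}.
\]
\end{itemize}
We let $l_*(T_0)$ be the least integer such that, for some $\delta>0$, every such curve has at most $l_*(T_0)$ distinct labels.
\end{definition}

\begin{lemma}\label{lem:short}
We have $l\le l_*(T_0)\le m$, and $l_*(T_0)=l$ for small $T_0$.
\end{lemma}

\begin{proof}
Curves whose arcs all have length zero show that $l_*\ge l$, by the minimality of $l$ in \eqref{eq:mult}. Along any broken bicharacteristic, each $\tau_k/\omega$ has derivative bounded by a constant $C$ that depends only on the roots. Two labels of the curve are joined by at most $m$ of the changes that occur on it. So, at any point where the label changes, the values $\tau_k/\omega$ of all its labels lie within $m(\delta+2CT_0)$ of each other. For small $\delta$ and $T_0$, \eqref{eq:mult} then allows at most $l$ labels.
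\end{proof}

\begin{theorem}\label{thm:gain}
Assume \eqref{eq:ord}, let $0<T_0\le T$ and put $l_*=l_*(T_0)$. For every $X$ and $k\in[m]$, the operators $\mathbf U_{1k}(t,s)\colon X_{l_*-k}\to X$ are uniformly bounded and strongly continuous for $0\le s\le t\le T_0$.
\end{theorem}

\begin{proof}
Strong continuity follows from the bound by density, and the case $k\le l_*$ follows from (F2). Fix $\delta$ as in the definition of $l_*$, and let $U_j$ be the propagator of $P_j$. A \emph{chain} of length $N\ge0$, with labels $j_0,\dots,j_N$, is an operator
\[
C_0(t)\int_{s\le r_N\le\dots\le r_1\le t}U_{j_0}(t,r_1)C_1(r_1)U_{j_1}(r_1,r_2)\cdots C_N(r_N)U_{j_N}(r_N,s)\,dr\;C_{N+1}(s),
\]
where $C_p\in\Psi^{-a_p}$ and $a_p\in\N_0$. Its \emph{weight} is $a=\sum_pa_p$.

\smallskip
\emph{Claim.} Fix $n,a\in\N_0$ and a finite set of coefficients. There is $C$ such that every chain of length $N$ and weight $a$, with coefficients in that set and at least $l_*+n$ distinct labels, maps $X_{-a-n}$ to $X$ with norm at most $C^{N+1}/N!$.

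\smallskip
The claim implies the theorem. Indeed, iterating Duhamel's formula expresses $\mathbf U_{1k}$ as a series of chains of weight $0$, at most $m^N$ of them of length $N$, with $j_0=1$, $j_N=k$, $C_0=C_{N+1}=1$ and $C_p=iB_{j_{p-1}j_p}$. A nonzero chain has $j_p\le j_{p-1}+1$ for all $p$, so its labels include $1,\dots,k$. We apply the claim with $n=k-l_*$ and sum.

We prove the claim by induction on $n$. For $n=0$ it follows from (F1), (F2) and the volume of the simplex. Let $n\ge1$.

\smallskip
\emph{Step 1: splitting the coefficients.} Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Consider a coefficient $C_p=\Op(c)$, $1\le p\le N$, and write $j=j_{p-1}$, $j'=j_p$. If $j=j'$, put $C_p'=C_p$. Otherwise put
\[
C_p'=\Op\big(c\,\chi_{jj'}\,(1-\chi(\delta\omega/2))\big),\qquad \chi_{jj'}=\chi\Big(\frac{\tau_j-\tau_{j'}}{\delta\omega}\Big).
\]
This symbol is supported in $\Sigma_{jj'}^\delta$. Let $C_p''=C_p-C_p'$. Replacing the coefficients one at a time, we write the chain as the chain with inner coefficients $C_1',\dots,C_N'$, plus at most $N$ chains each containing some $C_p''$ with $j\ne j'$.

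\smallskip
\emph{Step 2: chains containing some $C_p''$.} Put
\[
F=\Op\Big(\frac{c\,(1-\chi_{jj'})}{i(\tau_{j'}-\tau_j)}\Big),\qquad \widetilde C=C_p''-(\partial_tF-i\Theta_jF+iF\Theta_{j'}).
\]
By (F1), both operators lie in $\Psi^{-a_p-1}$. Differentiating $U_j(r',r)F(r)U_{j'}(r,r'')$ in $r$ gives
\[
\int_{r''}^{r'}U_j(r',r)(C_p''-\widetilde C)(r)U_{j'}(r,r'')\,dr=F(r')U_{j'}(r',r'')-U_j(r',r'')F(r'').
\]
We use this for the integral in $r_p$. The chain becomes a sum of three chains of weight $a+1$ and length $N$ or $N-1$. Each has lost at most one label, and their coefficients lie in a finite set independent of $N$. The inductive hypothesis bounds them, and powers of $N$ are absorbed into $C^{N+1}$.

\smallskip
\emph{Step 3: the chain with coefficients $C_p'$.} Put $M=a+n$. It suffices to show that the integrand maps $X_{-M}$ to $X$ with norm at most $C^{N+1}$. Consider tuples $b=(b_0,\dots,b_{M-1})$ with $b_q\in S^{-q,-q}$, and write $\Op(b)=\sum_q\Op(b_q)$. Let $|b|$ be the maximum over $q$ of the $S^{-q,-q}$ seminorm of $b_q$ involving $K-2q$ derivatives. Here $K$ is large and depends only on $d$, $M$ and $X$. We use two operations.

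(a) If $c$ is the symbol of one of the $C'_p(r_p)$, then $\Op(c)\Op(b)=\Op(\tilde b)+R$, where
\[
\tilde b_q=\sum_{|\alpha|+q'=q}\frac1{\alpha!}\partial_\xi^\alpha c\,D_x^\alpha b_{q'} .
\]
Clearly $\supp\tilde b\subset\supp c\cap\supp b$.

(b) We have $U_j(r',r)\Op(b)=\Op(\tilde b)U_j(r',r)+R$, where $\tilde b$ is the value at time $r'$ of the solution of
\[
\partial_tb_q=i\sum_{\substack{|\alpha|+q'=q+1\\ |\alpha|\ge1}}\frac1{\alpha!}\big(\partial_\xi^\alpha\tau_j\,D_x^\alpha b_{q'}-\partial_\xi^\alpha b_{q'}\,D_x^\alpha\tau_j\big)
\]
that equals $b$ at time $r$. These are transport equations along the bicharacteristics of $\tau_j$, with sources depending on the $b_{q'}$, $q'<q$. So $\supp\tilde b$ lies in the image of $\supp b$ under the flow.

In both cases
\begin{equation}\label{eq:step}
|\tilde b|+\|R\|_{X_{-M}\to X}\le C|b| .
\end{equation}
To see this, note that for $q'<q$ the formula for the $q$-th component contains at most $2(q-q')$ derivatives of $b_{q'}$. In case (a) this bounds $|\tilde b|$. In case (b), $\jb x$ and $\jb\xi$ change by bounded factors along the flow, and Gronwall's lemma for the differentiated transport equations bounds $|\tilde b|$. The bound on $R$ in (a) is (F1). In (b), by (F1), $\partial_t\Op(b)-i[\Theta_j,\Op(b)]$ maps $X_{-M}$ to $X$ with norm at most $C|b|$, and Duhamel's formula bounds $R$.

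Start from $b=(1,0,\dots,0)$ at time $r_N$, and apply (a) and (b) alternately, $N$ times each. By \eqref{eq:step}, the integrand equals $\Op(b^{\rm fin})$ times a product of propagators, plus $2N$ remainders, each of norm at most $C^{N+1}$ from $X_{-M}$ to $X$. A point of $\supp b^{\rm fin}$ would be the endpoint of a $\delta$-broken bicharacteristic with more than $l_*$ labels. Hence $b^{\rm fin}=0$, and the claim is proved.
\end{proof}

\section{Function-valued solutions of the semilinear equation}\label{sec:spde}

\subsection{Solutions and the fixed point argument}

\begin{definition}
$\Lip(X,Y)$ is the set of Borel maps $g\colon[0,T]\times X\to Y$ such that, for some $C$ and all $t,w,w'$,
\[
\|g(t,0)\|_Y\le C,\qquad\|g(t,w)-g(t,w')\|_Y\le C\|w-w'\|_X .
\]
An \emph{$X$-valued solution} of \eqref{eq:cp} on $[0,T_0]$ is a predictable process $u$ with $\sup_{t\le T_0}\E\|u(t)\|_X^2<\infty$ such that, for each $t$, the stochastic convolution in \eqref{eq:mild} exists in $X$ and \eqref{eq:mild} holds almost surely. Uniqueness is understood up to modification.
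\end{definition}

\begin{proposition}\label{prop:fix}
Let $L$ be in class {\rm(2)} or {\rm(3)}. Suppose that $v_0\in C([0,T_0],X)$, that $E(t,s)\colon Z\to X$ is uniformly bounded for $0\le s\le t\le T_0$, and that, for some $\nu\in L^1(0,T_0)$,
\begin{equation}\label{eq:nu}
\int\sup_{s\le t\le T_0}\|E(t,s)(fe_\xi)\|_X^2\,\mu(d\xi)\le\nu(s)\|f\|_Y^2,\qquad f\in\cS .
\end{equation}
Let $\gamma\in\Lip(X,Z)$ and $\sigma\in\Lip(X,Y)$.
\begin{enumerate}
\item There is a unique $X$-valued solution on $[0,T_0]$. It is mean square continuous, and $\sup_t\E\|u(t)\|_X^p<\infty$ for all $p<\infty$.
\item Suppose also that $L$ is in class {\rm(2)} and that \eqref{eq:nu} holds with the supremum over all $t\in[0,T]$. Then $u$ has a version with paths in $C([0,T_0],X)$, and $\E\sup_t\|u(t)\|_X^p<\infty$ for all $p<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\nu(s)<\infty$ and $f\in\cS$. By \eqref{eq:HS}, \eqref{eq:nu} and dominated convergence, the map
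\[
t\mapsto\big(E(t,s)(f\psi_n)\big)_n\in\ell^2(X)
\]
is continuous on $[s,T_0]$, with squared norm at most $\nu(s)\|f\|_Y^2$. Both properties extend to $f\in Y$ by density.

Let $p\ge2$, and let $\cT u$ be the right-hand side of \eqref{eq:mild}, for $u$ predictable and bounded in $L^p=L^p(\Omega;X)$. The process $\cT u$ is adapted, and mean square continuous by dominated convergence. So it has a predictable version. By the Burkholder--Davis--Gundy and Minkowski inequalities, it is bounded in $L^p$ and
\begin{equation}\label{eq:contr}
\|\cT u(t)-\cT u'(t)\|_{L^p}^2\le C_p\int_0^t(1+\nu(s))\|u(s)-u'(s)\|_{L^p}^2\,ds .
\end{equation}
For the norm $\sup_t\exp\big(-K\int_0^t(1+\nu)\big)\|u(t)\|_{L^p}$, the map $\cT$ therefore has Lipschitz constant at most $(C_p/2K)^{1/2}$. For large $K$ it has a unique fixed point. By uniqueness for $p=2$, the fixed point does not depend on $p$.

(2) Let $\cK$ be the closure in $L^2(0,T;X)$ of the space of solutions of $Lw=0$ in $C^\infty([0,T],\cS)$. It is a Hilbert space, and by Lemma \ref{lem:trace} it embeds continuously in $C([0,T],X)$. For $f\in\cS$ we have $E(\cdot,s)(f\psi_n)\in\cK$, and by \eqref{eq:HS}
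\[
\sum_n\|E(\cdot,s)(f\psi_n)\|_\cK^2\le T\nu(s)\|f\|_Y^2 .
\]
By density the same is true for $f\in Y$. Hence
\[
\mathsf M_r=\sum_n\int_0^rE(\cdot,s)\big(\sigma(s,u(s))\psi_n\big)\,d\beta_n(s)
\]
is a continuous $\cK$-valued martingale, and $\E\sup_r\|\mathsf M_r\|_\cK^p<\infty$ by (1). The stochastic convolution at time $t$ equals $\mathsf M_t(t)$. This is continuous in $t$ and bounded in $X$ by $C\sup_r\|\mathsf M_r\|_\cK$. The drift term has continuous paths and is bounded by $C\int_0^{T_0}(1+\|u(s)\|_X)\,ds$.
\end{proof}

\subsection{The admissible spectral measures for involutive roots}
Fix $X$, $Y$, and $\lambda$ as in Theorem \ref{thm:two}. With $R_j(s)$ as in \eqref{eq:R}, define
\begin{equation}\label{eq:N}
\cQ(s,f)=\sum_{j=1}^m\int\|R_j(s)(fe_\xi)\|_X^2\,\mu(d\xi),\qquad \cN(s)=\sup_{f\in\cS,\ \|f\|_Y\le1}\cQ(s,f).
\end{equation}
The $R_j(s)$ are uniformly bounded on $X$, and strongly continuous in $s$ by the resolvent identity. By Fatou's lemma, $\cQ$ is lower semicontinuous on $[0,T]\times\cS$. In particular $\cN$ is measurable.

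\begin{theorem}\label{thm:main}
Let $L$ satisfy the Levi condition \eqref{eq:Levi} and have involutive roots of maximal multiplicity $l$. Let $X,Y$ be any Sobolev--Kato spaces, $0<T_0\le T$, $\gamma\in\Lip(X,X_{l-m})$, and $u_k\in X_{l-1-k}$ for $0\le k<m$.
\begin{enumerate}
\item If $\int_0^{T_0}\cN(s)\,ds<\infty$, then for every $\sigma\in\Lip(X,Y)$ the problem \eqref{eq:cp} has a unique $X$-valued solution on $[0,T_0]$. It has a version in $L^p(\Omega;C([0,T_0],X))$ for every $p<\infty$.
\item If $\int_0^{T_1}\cN(s)\,ds=\infty$ for some $T_1<T_0$, then there is $\sigma\in\Lip(X,Y)$, independent of $u$, for which \eqref{eq:cp} has no $X$-valued solution on $[0,T_0]$.
\end{enumerate}
Thus \eqref{eq:cp} is solvable on every $[0,T_0]\subset[0,T)$, for every $\sigma\in\Lip(X,Y)$, if and only if $\cN\in L^1_{\rm loc}([0,T))$. This property does not depend on the lower order coefficients $B_I$.
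\end{theorem}

\begin{proof}
(1) By \eqref{eq:up}, condition \eqref{eq:nu} holds with $\nu=C\cN$ and with the supremum over $[0,T]$. By Proposition \ref{prop:energy} and \eqref{eq:gain}, the other hypotheses of Proposition \ref{prop:fix} hold with $Z=X_{l-m}$.

(2) Suppose that $u$ is a solution on $[0,T_0]$, for some $\sigma\in\Lip(X,Y)$. Then $u$, $v_0$ and the drift term are bounded in $L^2(\Omega;X)$, and hence so is the stochastic convolution. Integrating \eqref{eq:iso} in $t$, we get, for $0<\delta<T_0$,
\begin{equation}\label{eq:nec}
\E\int_0^{T_0-\delta}\!\!\int\int_s^{s+\delta}\big\|E(t,s)\big(\sigma(s,u(s))e_\xi\big)\big\|_X^2\,dt\,\mu(d\xi)\,ds<\infty .
\end{equation}

Let $(f_n)$ be dense in $\{f\in\cS:\|f\|_Y\le1\}$ for the topology of $\cS$. By lower semicontinuity, $\cN(s)=\sup_n\cQ(s,f_n)$. Choose a finite measurable function $\cN_0$ with $0\le\cN_0\le\cN$ and $\int_0^{T_1}\cN_0=\infty$. Let $\sigma(s)$ be the first $f_n$ with $\cQ(s,f_n)\ge\cN_0(s)/2$. Then $\sigma\in\Lip(X,Y)$. By \eqref{eq:low} with $\delta=T_0-T_1$, the integral in \eqref{eq:nec} is infinite for this $\sigma$. So there is no solution.
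\end{proof}

\begin{example}
If the roots do not depend on $x$ and $X=Y=L^2$, Plancherel's theorem gives
\[
\cN(s)=\sup_{\eta\in\R^d}\int\sum_j\prod_{k\ne j}\frac1{\lambda^2+(\tau_j-\tau_k)^2(s,\xi+\eta)}\,\mu(d\xi).
\]
\end{example}

\begin{example}\label{ex:riesz}
Let $L$ be the second order operator of Example \ref{ex:mor}, and $X=Y=L^2$. Up to sign, $A_{12}(s)=2(s-x_2)D_{x_1}+D_{x_2}$. This is $D_y$ in the measure preserving coordinates $y=x_2-s$, $p=x_1+y^2$. The operator $(D_y^2+\lambda^2)^{-1}$ has kernel $e^{-\lambda|y-y'|}/2\lambda$. So, for finite $\mu$,
\[
\cQ(s,f)=\frac1\lambda\iiint k(y,y')f(p,y)\overline{f(p,y')}\,dy\,dy'\,dp,
\]
where $k(y,y')=e^{-\lambda|y-y'|}\,\Gamma(y'^2-y^2,y-y')$.

For the two correlations below we apply this to $e^{-\epsilon|\xi|^2}\mu$ and let $\epsilon\to0$. The regularized correlations are nonnegative, are at most $C\Gamma$, and tend to $\Gamma$ off its singular set. Using Fatou's lemma for $f\ge0$, we see that $\cN$ is a finite constant if $k$ defines a bounded operator on $L^2(\R)$, and that $\cN\equiv\infty$ otherwise.

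(i) Let $\Gamma=|x|^{-\alpha}$, $0<\alpha<2$. Then $k=e^{-\lambda|y-y'|}|y-y'|^{-\alpha}\jb{y+y'}^{-\alpha}$. For $\alpha<1$ the operator is bounded by Young's inequality. For $\alpha\ge1$ the kernel is not locally integrable. So the noise is admissible if and only if $\alpha<1$.

(ii) Let $\Gamma=|x_1|^{-\alpha}$, $0<\alpha<1$. Then $k=e^{-\lambda|y-y'|}|y^2-y'^2|^{-\alpha}$. For $\alpha\le1/2$ we have $k\le e^{-\lambda|y-y'|}+|y^2-y'^2|^{-1/2}$, and the last kernel is bounded on $L^2$ by Schur's test with the function $|y|^{-1/2}$. For $\alpha>1/2$, the quadratic form at $\epsilon^{-1/2}1_{[0,\epsilon]}$ is at least $c\,\epsilon^{1-2\alpha}$, which is unbounded. So the noise is admissible if and only if $\alpha\le1/2$.

In case (ii), $\mu=c|\xi_1|^{\alpha-1}d\xi_1\otimes\delta_0$. Replacing $A_{12}$ by its symbol would turn $\cQ(s,f)$ into a multiple of $\int|x_2-s|^{-\alpha}|f|^2dx$, which is unbounded on $L^2$ for every $\alpha>0$. So the resolvents in \eqref{eq:N} cannot be replaced by the corresponding functions of the roots.
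\end{example}

\subsection{Conditions of Dalang type and constant multiplicities}
For real $\kappa,\zeta,\rho$ put
\[
M(\eta)=\int\jb{\xi+\eta}^{2(\zeta-\kappa)}\mu(d\xi),\qquad \cD(\kappa,\zeta,\rho)=\sup_{\eta\in\R^d}\jb\eta^{-2\rho}M(\eta).
\]
By Peetre's inequality, $M$ is either identically infinite, or finite and continuous. Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int\|fe_\xi\|_{H^{z,\zeta-\kappa}}^2\,\mu(d\xi)=(2\pi)^{-d}\int M(\eta)\,\big|\widehat{\jb x^zf}(\eta)\big|^2\,d\eta,\qquad f\in H^{z,\rho}.
\end{equation}
The supremum of this quantity over $f\in\cS$ with $\|f\|_{H^{z,\rho}}\le1$ is $\cD(\kappa,\zeta,\rho)$.

\begin{theorem}\label{thm:explicit}
Let $L$ satisfy \eqref{eq:Levi} and have involutive roots of maximal multiplicity $l$. Let $\kappa=m-l$, $z,\zeta,\rho\in\R$, $X=H^{z+\kappa,\zeta}$ and $Y=H^{z,\rho}$. Let $\gamma\in\Lip(X,H^{z,\zeta-\kappa})$ and $u_k\in H^{z+m-1-k,\zeta+l-1-k}$.
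\begin{enumerate}
\item If $\cD(\kappa,\zeta,\rho)<\infty$, then for every $\sigma\in\Lip(X,Y)$ the problem \eqref{eq:cp} has a unique $X$-valued solution on $[0,T]$. It has a version in $L^p(\Omega;C([0,T],X))$ for every $p<\infty$.
\end{enumerate}
Suppose now that $l$ of the roots are identical, as is the case for constant multiplicities, and let $0<T_0\le T$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $\cD(\kappa,\zeta,\rho)=\infty$, then for some $\sigma\in\Lip(X,Y)$ there is no $X$-valued solution on $[0,T_0]$.
\item If $\int\jb\xi^{2(\zeta-\kappa)}\mu(d\xi)=\infty$, then for every $\sigma\in\Lip(X,Y)$, every $X$-valued solution on $[0,T_0]$ has $\sigma(s,u(s))=0$ almost everywhere on $[0,T_0]\times\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $X_{-\kappa}=H^{z,\zeta-\kappa}$.

(1) By \eqref{eq:gain} and \eqref{eq:planch}, condition \eqref{eq:nu} holds with $\nu=C\cD$ and with the supremum over $[0,T]$. Proposition \ref{prop:fix} applies with $Z=X_{-\kappa}$.

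(2) Let $\tau_j$ be one of the identical roots. Then $R_j(s)$ is the inverse of an element of $\Psi^\kappa$, so $\|g\|_{X_{-\kappa}}\le C\|R_j(s)g\|_X$. By \eqref{eq:planch}, $\cN\equiv\infty$, and Theorem \ref{thm:main}(2) applies.

(3) By \eqref{eq:nec} and \eqref{eq:low2}, the quantity \eqref{eq:planch} with $f=\sigma(s,u(s))$ is finite almost everywhere. Since $M\equiv\infty$, this forces $f=0$.
\end{proof}

\begin{remark}\label{rem:Dal}
If $\rho\ge\max(0,\zeta-\kappa)$, then $\cD(\kappa,\zeta,\rho)<\infty$ is equivalent to
\begin{equation}\label{eq:Dal}
\int\frac{\mu(d\xi)}{(1+|\xi|^2)^{\kappa-\zeta}}<\infty .
\end{equation}
For $\zeta\ge\kappa$ this follows from Peetre's inequality. For $a=\kappa-\zeta>0$ it follows from the known inequality $M(\eta)\le M(0)$, cf.\ \cite{DM,Peszat}. To check it, write $\jb\xi^{-2a}=c_a\int_0^\infty r^{a-1}e^{-r}e^{-r|\xi|^2}dr$. The function $\eta\mapsto\int e^{-r|\xi+\eta|^2}\mu(d\xi)$ is the Fourier transform of a Gaussian times $\Gamma\ge0$, so it is largest at $\eta=0$.
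\end{remark}

\begin{example}
Let $\gamma$ and $\sigma$ be given by measurable functions $g(t,x,w)$ such that $g(t,\cdot,0)$ is bounded in $H^{z,0}$ and $|g(t,x,w)-g(t,x,w')|\le C\jb x^\kappa|w-w'|$. Then Theorem \ref{thm:explicit} applies with $\rho=0$ and any $\zeta\in[0,\kappa]$. Under \eqref{eq:Dal}, the solution has continuous paths in $H^{z+\kappa,\zeta}$, although $g$ has no smoothness in $x$. For constant multiplicities, part (3) shows that this regularity is optimal.
\end{example}

\begin{remark}\label{rem:corr}
The setting of the main theorem of \cite{ACS} is that of constant multiplicities with $\rho=\zeta$. For $\zeta=0$ the condition $\cD<\infty$ is exactly \eqref{eq:ACS}. Theorem \ref{thm:explicit} then adds necessity, global existence and continuity of the paths, and it asks for $m-l$ fewer derivatives of $\gamma$ and of the data. Uniqueness also holds in the class $L^2([0,T_0]\times\Omega;X)$ used in \cite{ACS}, by \eqref{eq:contr} with bounded $\nu$. The non-existence statements hold in that class too, since \eqref{eq:nec} does.

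In the arXiv version of \cite{ACS}, condition \eqref{eq:ACS} is stated to be sufficient for every $\zeta$. This has to be amended. For white noise with $d=1$ and $m-l=1$, \eqref{eq:ACS} holds, whereas $\cD(1,\zeta,\zeta)<\infty$ only for $0\le\zeta<1/2$. The difference arises in the Hilbert--Schmidt estimate of \cite{ACS}, where the operator is applied to $\sigma$ and not to the product of $\sigma$ with the noise. We have not used that estimate.
\end{remark}

\begin{remark}
Suppose that, in Theorem \ref{thm:main}(1) or \ref{thm:explicit}(1), $\gamma$ and $\sigma$ are bounded and Lipschitz only on a closed ball of $X$ centred at $u_0$. We may compose them with the radial retraction onto that ball. The resulting process solves \eqref{eq:cp} until it leaves the ball, and the exit time is almost surely positive because the paths are continuous.
\end{remark}

\subsection{The case of arbitrary crossings}

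\begin{theorem}\label{thm:cross}
Let $L$ satisfy \eqref{eq:ord}, with arbitrary real roots in $C^\infty([0,T],S^{1,1})$. Let $0<T_0\le T$, $l_*=l_*(T_0)$, $\kappa=m-l_*$, $X=H^{z+\kappa,\zeta}$ and $Y=H^{z,\rho}$, and assume $\cD(\kappa,\zeta,\rho)<\infty$. Then, for all $\gamma\in\Lip(X,X_{-\kappa})$, $\sigma\in\Lip(X,Y)$ and $u_k\in X_{l_*-1-k}$, the problem \eqref{eq:cp} has a unique $X$-valued solution on $[0,T_0]$. It is mean square continuous and has bounded moments of every order.

For all $T_0$ below a positive bound that depends only on the roots, we have $\kappa=m-l$.
\end{theorem}

\begin{proof}
In \eqref{eq:sys} we have $w_k(0)\in X_{l_*-k}$. By Theorem \ref{thm:gain}, $v_0\in C([0,T_0],X)$ and $E(t,s)\colon X_{-\kappa}\to X$ is uniformly bounded. By \eqref{eq:planch}, condition \eqref{eq:nu} holds with constant $\nu$. We conclude by Proposition \ref{prop:fix}(1) and Lemma \ref{lem:short}.
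\end{proof}

Theorem \ref{thm:cross} gives only a sufficient condition. We end by showing that $l_*$ cannot be replaced by $l$ for long times, and that no condition on the roots alone can be both necessary and sufficient.

Let $m\ge3$, and let $\Lambda=\jb x^{1/2}\jb D\jb x^{1/2}$. This operator is elliptic and equals $\Op(\omega)$ modulo $\Psi^0$. It is self-adjoint on $L^2$ with domain $H^{1,1}$, has compact resolvent, and satisfies $\Lambda\ge1$. Choose disjoint compact intervals of positive length in $(0,T)$, placed in the order $J_{m-1}<\dots<J_1$. Choose smooth functions $b_j\ge0$ that vanish exactly on $J_j$. Put
\[
a_1=0,\qquad a_{j+1}=a_j+b_j,\qquad \widetilde P_j=D_t-a_j(t)\Lambda .
\]
The operators $L_+=\widetilde P_m\cdots\widetilde P_1$ and $L_-=\widetilde P_1\cdots\widetilde P_m$ satisfy \eqref{eq:ord}, the second after reversing the numbering. They have the same roots $a_j(t)\omega$, and the maximal multiplicity is $l=2$.

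\begin{proposition}\label{prop:counter}
Take $\gamma=0$ and zero Cauchy data.
\begin{enumerate}
\item Let $L=L_+$ and $\sigma=f\in\cS\setminus\{0\}$. There is an $L^2$-valued solution on $[0,T]$ if and only if $\mu$ is finite.
\item Let $L=L_-$. If $\int\jb\xi^{-2}\mu(d\xi)<\infty$, there is an $L^2$-valued solution on $[0,T]$ for every $\sigma\in\Lip(L^2,L^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Solving the first order equations in turn gives $E(t,s)=F_{t,s}(\Lambda)$, where
\[
F_{t,s}(\vartheta)=i^{m-1}\int_{s\le r_{m-1}\le\dots\le r_1\le t}e^{i\vartheta\Phi(r)}dr,\qquad \Phi(r)=\sum_{j=1}^m\int_{r_j}^{r_{j-1}}a_j,
\]
with $r_0=t$ and $r_m=s$. The functions $F_{t,s}$ are uniformly bounded, so Proposition \ref{prop:fix} gives a solution when $\mu$ is finite.

Now let $t=T$ and $s<\min J_{m-1}$. Since $\partial_{r_j}\Phi=b_j(r_j)$, the critical set of $\Phi$ is the box $J_1\times\dots\times J_{m-1}$. It lies in the simplex, and $\Phi$ is constant on it. The image under $\Phi$ of Lebesgue measure on the rest of the simplex is absolutely continuous. By the Riemann--Lebesgue lemma,
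\[
|F_{T,s}(\vartheta)|\longrightarrow V:=\prod_j|J_j|>0\qquad\text{as }\vartheta\to\infty .
\]
Hence $\|E(T,s)g\|_{L^2}\ge\frac V2\|g-\pi_sg\|_{L^2}$ for a spectral projection $\pi_s$ of finite rank. As $|\xi|\to\infty$, $fe_\xi$ tends weakly to $0$. So $\|E(T,s)(fe_\xi)\|_{L^2}\ge\frac V4\|f\|_{L^2}$ for large $|\xi|$. If $\mu$ is infinite, the right-hand side of \eqref{eq:iso} is therefore infinite at $t=T$, and there is no solution.

(2) The same formula holds with $a_{m+1-j}$ in place of $a_j$, and now $\partial_{r_j}\Phi=-b_{m-j}(r_j)$. A critical point would have $r_1\in J_{m-1}$ and $r_2\in J_{m-2}$, which contradicts $r_2\le r_1$. By compactness, $|\nabla\Phi|\ge c>0$ on the simplex, uniformly in $t$ and $s$. One integration by parts, with the vector field $\nabla\Phi/|\nabla\Phi|^2$, gives $|F_{t,s}(\vartheta)|\le C/\vartheta$. So $E(t,s)\colon H^{-1,-1}\to L^2$ is uniformly bounded. By \eqref{eq:planch} and Remark \ref{rem:Dal}, condition \eqref{eq:nu} holds with $X=Y=L^2$ and constant $\nu$, and Proposition \ref{prop:fix} applies.
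\end{proof}

\end{document}
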